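\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{assumption}[defi]{Assumption}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\red}{/\!\!/}
\newcommand{\Tel}{\mathrm{Tel}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Mas}{\mathrm{Mas}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dcal}{\mathcal{D}}

\title[Equivariant Floer homology via gradient lines]{Equivariant Lagrangian Floer homology\\ via gradient lines in $BG_N$}
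\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cazassus defined equivariant Lagrangian Floer homology as a limit of Floer groups of the symplectic quotients $(M\times T^*EG_N)\red G$. We give a simpler proof of his main theorem: in the exact and monotone settings this limit is defined, does not depend on auxiliary choices, and is an $H^*(BG)$-bimodule.

An integration by parts shows that, for suitable Floer data, every Floer strip in the quotient consists of a gradient line in $BG_N$ and a Floer strip in $M$. The increment maps and the module structure then come from Morse-theoretic pushforwards. The proof uses no quilts, no strip shrinking and no homotopies between homotopies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a compact Lie group $G$ act on a symplectic manifold $M$ with moment map $\mu$, and let $L_0,L_1\subset\mu^{-1}(0)$ be invariant Lagrangians. The quotients $L_i/G\subset M\red G$ are often too singular to have a Floer homology, and one looks for an equivariant group $HF_G(M;L_0,L_1)$ to replace it. The motivating case is the symplectic side of the Atiyah--Floer conjecture, see \cite{MW}.

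Cazassus \cite{Caz} obtained such a group from the ordinary Floer complexes of a sequence of smooth symplectic quotients. In his proof, consecutive complexes are joined by counting quilts whose ends lie on clean intersections. Invariance is proved with two-parameter families of quilts. The module structure requires further quilts, strip shrinking, and the exclusion of figure eight bubbles. We show that all three steps can be replaced by Morse theory on the classifying space, coupled to Floer's equation in $M$.

The following works are the closest to this one.
\begin{itemize}
\item Floer theory over the gradient lines of a parameter space is Hutchings' Floer homology of families \cite{Hut}. It has been used to define equivariant groups in \cite{Vit,BO,SS,GMP}. Section~\ref{sec:family} is a version of this known construction.
\item Kim, Lau and Zheng \cite{KLZ}, and then Lau, Leung and Li \cite{LLL}, used embeddings between symplectic Borel spaces to treat a single Lagrangian. Choa, Hu, Lau and Li \cite{CHLL} consider connected groups acting on Liouville manifolds. They view the Borel spaces as nested Liouville fibrations, with Floer equations parametrized by Morse trajectories in $BG$. Their approach is the nearest to ours in spirit, but it is confined to the exact setting.
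\item Oancea \cite{Oan} replaced the gradient of the action by a pseudo-gradient, so that trajectories in a symplectic fibration project to the base. We keep Floer's equation and change the metric instead, using the familiar fact that a pseudo-gradient is a gradient for some metric.
\item When $M$ is a point, Theorem~\ref{th:B} below is Floer's theorem on strips in a cotangent bundle \cite{Fl89}. The use of Poincar\'e's inequality to remove the $t$-dependence of trajectories appears in Salamon and Zehnder \cite{SZ}.
\item Sampietro Christ \cite{SC} extended Cazassus' construction to the Novikov ring, keeping the quilts. Other definitions, of a more algebraic kind, are given in \cite{HLS,Caz2}.
\end{itemize}
Our contribution is the identification of the Floer complex of the quotient with a family complex, and its short proof.

\subsection{Outline of the construction}

Let $E$ be a closed free $G$-manifold and $B=E/G$. A connection presents
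\[
M_E=(M\times T^*E)\red G
\]
as a bundle over $T^*B$ with fiber $M$. It contains the Lagrangians $L_i^E=E\times_GL_i$, which lie over the zero section. Suppose for now that $M$ is closed. Given a small Morse function $f$ on $B$, we choose Floer data so that, near the zero section, the projection $(q,p)$ of a Floer strip to $T^*B$ satisfies
\[
\partial_sq+\nabla f(q)+g^{-1}\nabla_tp=0,\qquad \nabla_sp=g\,\partial_tq .
\]
Here $g$ is close to the metric of $B$, but depends on the point in the fiber. By Stokes' theorem and an integration by parts in $t$,
\[
0=\int dp\wedge dq=\int |\partial_tq|_g^2+|\nabla_tp|^2_{g^{-1}}-p(\nabla_{\partial_tq}\nabla f).
\]
Since $p$ vanishes on the boundary, Poincar\'e's inequality absorbs the last term. Hence $p=0$ and $q$ is a gradient line. What remains is Floer's equation in $M$.

The complex of such pairs is functorial in $E$, just as the Morse complex is. The inclusion $EG_N\to EG_{N+1}$ gives the increment map, and the diagonal map $E\to E\times B$ gives the module structure. Since we work over a field, invariance only has to be checked on homology.

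\subsection{Statement of results}

Let $i_N\colon EG_N\to EG_{N+1}$ be equivariant embeddings of closed free $G$-manifolds whose connectivity tends to infinity. Write $BG_N$, $M_N$, $L_i^N$ for the spaces attached to $E=EG_N$. Coefficients lie in a field $\kk$. It is $\zz_2$ for an exact or monotone pair, and the Novikov field over $\zz_2$ otherwise (Section~\ref{ssec:settings}). Singular homology and cohomology have $\zz_2$ coefficients.

\begin{theoremABC}[{\cite[Theorem A]{Caz}}]\label{th:A}
Suppose that Assumption~\ref{ass:exact} or Assumption~\ref{ass:monotone} holds.
\begin{enumerate}
\item The Floer complexes $CF_N$ of $(M_N;L_0^N,L_1^N)$ are defined, and the maps $i_N$ induce chain maps $\alpha_N\colon CF_N\to CF_{N+1}$.
\item The homotopy type of $CF_G(M;L_0,L_1)=\Tel(CF_N,\alpha_N)$ depends neither on the Hamiltonian perturbations, nor on the almost complex structures, nor on the approximations $EG_N$.
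\item Its homology $HF_G(M;L_0,L_1)$ is an $H^*(BG)$-bimodule.
\item If the Lagrangian Grassmannian bundle of $M$ has a $\zz_n$ Maslov cover to which the $G$-action lifts, and $L_0,L_1$ have equivariant gradings, then $CF_G(M;L_0,L_1)$ is absolutely $\zz_n$-graded.
\end{enumerate}
\end{theoremABC}

Independence of the approximations is not part of the original statement. Remarks~\ref{rem:coeff} and~\ref{rem:grading} explain two points where the hypotheses of \cite{Caz} have to be made precise. The two actions in (3) are equal, and generalize the cap product on $H_*(BG)$. We do not compare them with the quilted operations of \cite{Caz}. No result of that paper is used in the proof, whose main step is the following.

\begin{theoremABC}\label{th:B}
For every closed free $G$-manifold $E$, there is a regular Floer datum on $(M_E;L_0^E,L_1^E)$ whose Floer complex is equal to a family Floer complex of $E$.
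\end{theoremABC}

\subsection{Organization of the paper}

Section~\ref{sec:tel} contains the algebra. Section~\ref{sec:quot} describes $M_E$ and its Floer complex, and Section~\ref{sec:family} constructs the family complex. Theorems~\ref{th:B} and~\ref{th:A} are proved in Sections~\ref{sec:comp} and~\ref{sec:equiv}. Section~\ref{sec:quilts}, which the proof does not need, shows that the objects counted by $\alpha_N$ are Cazassus' quilts for a special choice of data.

\section{Telescopes}\label{sec:tel}

Given chain maps $\alpha_N\colon C_N\to C_{N+1}$ over $\kk$, the \emph{telescope} $\Tel(C_N,\alpha_N)$ is the mapping cone of the endomorphism $1+\alpha$ of $\bigoplus_NC_N$.

\begin{lemma}\label{lem:tel}
The telescope is homotopy equivalent to $\varinjlim H(C_N)$ with the zero differential. The equivalence respects gradings, if there are any.
\end{lemma}

\begin{proof}
The map $1+\alpha_*$ is injective on $\bigoplus H(C_N)$, as one sees from the first nonzero component of an element. Its cokernel is the direct limit, which is therefore the homology of the cone. A complex over a field is the sum of its homology and a contractible complex.
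\end{proof}

\section{Symplectic homotopy quotients}\label{sec:quot}

Our conventions are $\iota_{X_H}\omega=dH$ and $\iota_{X_\zeta}\omega=d\langle\mu,\zeta\rangle$ for $\zeta\in\mathfrak g$. Floer's equation on $Z=\rr\times[0,1]$ is
\begin{equation}\label{eq:Floer}
\partial_su+J(\partial_tu-X_H)=0,
\end{equation}
with $u(s,i)$ in the $i$-th Lagrangian. A \emph{chord} is a solution independent of $s$, and a \emph{strip} is a solution converging to chords as $s\to\pm\infty$. The input is at $-\infty$.

\subsection{Exact and monotone settings}\label{ssec:settings}

\begin{assumption}[Exact setting]\label{ass:exact}
We have $\omega=d\lambda$ with $\lambda$ invariant, and $L_0,L_1$ are exact. Outside a compact set, $M$ is the positive symplectization of a closed contact $G$-manifold, $\langle\mu,\zeta\rangle=-\lambda(X_\zeta)$, and $L_0,L_1$ are cones over disjoint Legendrians.
\end{assumption}

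\begin{assumption}[Monotone setting]\label{ass:monotone}
The manifolds $M,L_0,L_1$ are closed. There is $\kappa>0$ such that $2\int v^*\omega=\kappa\,\Mas(v)$ for all discs $v$ with boundary on $L_0$ or $L_1$. Both minimal Maslov numbers are at least $3$.
\end{assumption}

The \emph{pair} is monotone if the same identity holds for annuli with one boundary component on each $L_i$. This is automatic if $\pi_1(L_0)$ has torsion image in $\pi_1(M)$. In the exact setting it holds with $\kappa=0$. In these cases $\kk=\zz_2$. Otherwise $\kk$ is the Novikov field, and every solution is counted with the weight $T^{\mathrm{area}}$.

\begin{remark}\label{rem:coeff}
The condition on annuli is left implicit in \cite{Caz}. Over $\zz_2$ it cannot be dropped, even for trivial $G$. Take two nearby parallel circles in $T^2$, each multiplied by $\mathbb{RP}^2\subset\mathbb{CP}^2$. These Lagrangians are disjoint. After a Hamiltonian isotopy the circles meet twice, the two bigons cancel, and the homology over $\zz_2$ is no longer zero.
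\end{remark}

In the exact setting, fix a proper invariant function $r\colon M\to[0,\infty)$ such that $\{r\geq1\}$ lies in the conical end and $r$ is the radial coordinate there. Fix an invariant compatible almost complex structure $j_0$ that is cylindrical on this end, with $dr\circ j_0=-\lambda$. In the monotone setting, put $r\equiv0$ and let $j_0$ be any invariant compatible structure. Every term below involving $r\geq 1$ then disappears, and the reader may prefer to follow that case first.

We use ordinary Floer theory in the following form \cite{Fl88,Oh,FHS,Sei08}. Consider \eqref{eq:Floer} with nondegenerate chords, and with data that may depend on $s$ in a compact interval and on finitely many parameters. Suppose that strips stay in a compact set, that every bubble has Maslov index at least $3$, and that energy is bounded in terms of area. If $\kk=\zz_2$, suppose also that area is bounded in terms of index. Then, for regular data, zero-dimensional moduli spaces can be counted in $\kk$. One-dimensional ones are compactified by once-broken strips, each of which can be glued uniquely. In particular $\partial^2=0$, and continuation maps are homotopy equivalences.

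\subsection{Coordinates on the quotient}

Let $E$ be a closed free $G$-manifold. Choose a connection form $A$ on $\pi\colon E\to B$ and a metric $g_B$ on $B$. Put $X=E\times_GM$, and let $V$ be its vertical tangent bundle. Invariant objects on $M$, such as $r$ and $j_0$, pass to $X$.

We recall the description of $M_E$ by minimal coupling \cite{Wei}. A point of $M\times T^*E$ lies in the zero level exactly when its covector has the form $\pi^*p+\langle\mu,A\rangle$ with $p\in T^*B$. Hence
\[
M_E=X\times_BT^*B,\qquad \omega_E=\Omega+d\theta,\qquad L_i^E=\{(x,0):x\in E\times_GL_i\},
\]
where $\theta=p\,dq$, and $\Omega$ is the form on $X$ induced by $\omega+d\langle\mu,A\rangle$. Using $A$ and the Levi-Civita connection, write tangent vectors as $w=(w^V,\xi,\eta)\in V\oplus TB\oplus T^*B$. Then
\begin{equation}\label{eq:forms}
\Omega(w,w')=\omega(w^V,w'^V)+\beta(\xi,\xi'),\qquad d\theta(w,w')=\eta(\xi')-\eta'(\xi).
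\end{equation}
Here $\beta=\langle\mu,dA\rangle$, evaluated on horizontal lifts, is the curvature term.

\begin{lemma}\label{lem:area}
Let $u$ be a disc with boundary on some $L_i^E$, or an annulus with one boundary component on each. There is a disc or annulus $v$ in $(M;L_0,L_1)$ whose area and Maslov index are $k$ times those of $u$, where $k\geq1$, and $k=1$ for a disc.
\end{lemma}

\begin{proof}
The pullback of $E$ is trivial over a disc, and over the $|\pi_0(G)|$-fold cover of an annulus. A trivialization gives $v$. The forms $\theta$ and $\langle\mu,A\rangle$ vanish on the boundary, so the areas agree by Stokes' theorem. The bundle $V$ pulls back to $v^*TM$. Its symplectic complement $TB\oplus T^*B$ contributes no Maslov index, because the Lagrangian subbundle $T^*B$ is transverse to the boundary condition $TB$.
\end{proof}

\subsection{The Floer complex}\label{ssec:CF}

Multiply $g_B$ by a large constant, so that $|\beta|\leq\frac12$ on $\{r\leq5\}$. Choose a smooth function $a(r)\geq1$, equal to $1$ for $r\leq4$, with $|\beta|\leq a/2$ everywhere. Call an almost complex structure on $M_E$ \emph{split} if it has the form
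\begin{equation}\label{eq:J}
J(w^V,\xi,\eta)=(jw^V,\ g^{-1}\eta,\ -g\xi),
\end{equation}
subject to the following conditions. The structure $j$ is compatible with $\omega$ on $V$, and $g\colon TB\to T^*B$ is linear but not necessarily symmetric. Where $r\geq1$ we have $(j,g)=(j_0,ag_B)$, and where $r\leq1$ we have $\|g-g_B\|\leq\frac1{10}$. Both $j$ and $g$ may depend on the point of $M_E$. Let $J_0$ be the split structure with $(j,g)=(j_0,ag_B)$ everywhere.

Choose a smooth nondecreasing function $\psi(r)$ that vanishes exactly for $r\leq1$ and equals $1$ for $r\geq2$. On $\{r\geq1\}$ let $\lambda^V(w)=\lambda(w^V)$. This form is induced by $\lambda+\langle\mu,A\rangle$, so $d\lambda^V=\Omega$. Define
\[
\vartheta=\theta+\psi\lambda^V,\qquad \Theta=d\vartheta=d\theta+\psi\,\Omega+\psi'\,dr\wedge\lambda^V .
\]
The form $\vartheta$ vanishes on $L_0^E$ and $L_1^E$.

\begin{lemma}\label{lem:pos}
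A split structure $J$ is tamed by $\omega_E$, and
\begin{equation}\label{eq:Q}
Q(w):=\Theta(w,Jw)\ \geq\ \tfrac12\big(a|\xi|^2+a^{-1}|\eta|^2\big)+\psi|w^V|^2+\psi'\,dr(w)^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $d\theta(w,Jw)=(g\xi)(\xi)+\eta(g^{-1}\eta)$. Where $r\geq1$ this equals $a|\xi|^2+a^{-1}|\eta|^2$, and $|\beta(\xi,g^{-1}\eta)|$ is at most a quarter of it. Where $r\leq1$ it is at least $\frac89(|\xi|^2+|\eta|^2)$, and $|\beta(\xi,g^{-1}\eta)|\leq\frac5{18}(|\xi|^2+|\eta|^2)$. Finally, $(dr\wedge\lambda^V)(w,Jw)=dr(w)^2+\lambda^V(w)^2$ on $\{r\geq1\}$. Both claims now follow from \eqref{eq:forms}.
\end{proof}

The function $R=\frac12|p|^2+\int_1^ra\psi$ is proper on $M_E$, and \eqref{eq:J} gives $dR\circ J_0=-a\vartheta$. This allows us to use the integrated maximum principle of Abouzaid and Seidel \cite[Lemma 7.2]{AS}.

\begin{lemma}\label{lem:max}
Suppose that $(H,J)=(0,J_0)$ on $\{R\geq c\}$. A strip whose ends lie in $\{R<c\}$ is contained in $\{R\leq c\}$.
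\end{lemma}

\begin{proof}
Otherwise, for a generic $c'$ slightly above $c$, the set $S=\{R\circ u\geq c'\}$ is a nonempty compact surface with corners. Let $\tau$ be a positive tangent vector to the nonempty curve $\Gamma=\{R\circ u=c'\}\subset\partial S$. Then $i\tau$ points into $S$, so $0<dR(J_0\,du(\tau))=-a\vartheta(du(\tau))$. Since $\vartheta$ vanishes on the Lagrangians, $0\leq\int_Su^*\Theta=\int_\Gamma u^*\vartheta<0$, a contradiction.
\end{proof}

A \emph{Floer datum} on $M_E$ is a pair $(H_t,J_t)$, equal to $(0,J_0)$ outside a compact set. We require that the chords be nondegenerate, and that $J_t$ be tame everywhere and compatible near the chords.

Lemma~\ref{lem:max} confines strips and continuation strips to compact sets. Lemma~\ref{lem:area} bounds their area in terms of their index when $\kk=\zz_2$. It also shows that disc bubbles have Maslov index at least $3$, and do not exist in the exact setting. The same holds for a sphere bubble, which becomes a disc when joined to $L_0^E$ by a path. So each regular datum has a Floer complex, and any two of these complexes are homotopy equivalent.

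\begin{remark}
The choice of $J_0$ at infinity is only a convenience. Let $\kk=\zz_2$, and suppose that a Floer complex is defined with another structure, for which $M_E$ and the $L_i^E$ are geometrically bounded. The monotonicity lemma \cite{Sik} confines the strips of index at most $2$ to a compact set, and uses the structure only on that set. Changing it to $J_0$ farther out leaves the complex unchanged.
\end{remark}

\section{Family Floer homology}\label{sec:family}

This section involves only Floer's equation in $M$. By a Floer datum on $M$ we mean a pair $(h_t,j_t)$ with $j_t$ compatible, equal to $(0,j_0)$ on $\{r\geq1\}$. Its chords lie in $\{r<1\}$. By Lemma~\ref{lem:max} with $E=G$, strips for such data lie in $\{r\leq1\}$.

\subsection{Trajectories}

\begin{defi}
A \emph{family datum} $\Dcal=(f,g_B,A,h,j)$ on $E$ consists of
\begin{itemize}
\item a Morse--Smale pair $(f,g_B)$ on $B$;
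\item a connection $A$ that is flat over a union $O$ of small disjoint balls around the critical points;
\item a smooth equivariant family $(h^e,j^e)_{e\in E}$ of Floer data on $M$, which is parallel over $O$ and has nondegenerate chords over $\Crit(f)$.
\end{itemize}
\end{defi}

Equivalently, $h_t$ is a function on $X$ and $j_t$ is a complex structure on $V$. A \emph{generator} is a pair $(e,x)$ modulo $G$, where $e$ lies over a critical point and $x$ is a chord of $h^e$. There are finitely many.

A \emph{trajectory} is a pair $(e,v)$ modulo $G$. Here $e\colon\rr\to E$ is a horizontal lift of a flow line of $-\nabla f$, and $v\colon Z\to M$ is a strip with boundary on $L_0,L_1$ solving
\begin{equation}\label{eq:fam}
\partial_sv+j^{e(s)}_t\big(\partial_tv-X_{h^{e(s)}_t}\big)=0 .
\end{equation}
The data in this equation are independent of $s$ for large $|s|$. The \emph{area} of the trajectory is $\int v^*\omega$. If the flow line runs from $c$ to $c'$, its \emph{index} is $\ind c-\ind c'+\ind D_v$, where $D_v$ is the linearization of \eqref{eq:fam} in $v$. It is \emph{regular} if the linearization in $v$ and in the flow line together is onto.

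Now let $\phi\colon E\to E'$ be a smooth equivariant map between manifolds with family data. Call $\phi$ \emph{transverse} if the quotient map $\bar\phi$, restricted to each unstable manifold, is transverse to each stable manifold. This can be arranged by a small equivariant homotopy.

For $e\in E$, let $e_-(s)$ and $e_+(s)$ be the horizontal lifts of the flow lines with $e_-(0)=e$ and $e_+(0)=\phi(e)$. An \emph{interpolation} is a smooth family of Floer data on $M$, depending on $s\in\rr$ and equivariantly on $e$. It must agree with the data at $e_-(s)$ for $s\leq-1$, and with the data at $e_+(s)$ for $s\geq1$. A \emph{grafted trajectory} is a pair $(e,v)$ modulo $G$, where $v$ is a strip for the interpolation at $e$. When $M$ is a point, these are the grafted lines that define pushforwards in Morse homology \cite[Section 2.8]{KM}.

We also need two kinds of one-parameter families.
\begin{itemize}
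\item[(H)] The map $\phi$ and the interpolation vary along a path.
\item[(C)] Given $\phi\colon E\to E'$ and $\phi'\colon E'\to E''$, one flows in $E$ for $s\leq0$, in $E'$ for $0\leq s\leq\ell$, and in $E''$ for $s\geq\ell$, applying $\phi$ and $\phi'$ at the junctions. The parameter is $\ell\in[0,\infty)$. The Floer data are interpolated within distance $1$ of the junctions. At $\ell=0$ we use an interpolation for $\phi'\phi$, and as $\ell\to\infty$ we converge to given ones for $\phi$ and $\phi'$.
\end{itemize}

\begin{lemma}\label{lem:moduli}
For generic choices, all these moduli spaces are regular. Those of dimension zero can be counted in $\kk$. Those of dimension one are compactified by once-broken configurations and by the ends of the parameter interval. (Trajectories are taken modulo translation.)
\end{lemma}

\begin{proof}
\emph{Transversality.} The spaces of underlying flow lines are regular by finite-dimensional transversality. Over a constant flow line, regularity of a trajectory is that of an ordinary strip, and holds for generic $j$ \cite{FHS}. In all other cases there is an interval $I$ of values of $s$ on which the Hamiltonian can be varied freely in $\{r<1\}$. For a trajectory it is an interval spent outside $\overline O$, and otherwise it lies in the region of interpolation.

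The set $v(I\times[0,1])$ meets $\{r<1\}$. If not, $v$ would be $j_0$-holomorphic there with $r\circ v=1$, hence constant, whereas $L_0\cap L_1\subset\{r<1\}$. An element of the cokernel that annihilates all variations therefore vanishes on an open set, and so everywhere. The Sard--Smale theorem applies.

\emph{Energy.} Energy and area differ by terms controlled by $\sup|h|$ and $\int\sup|\partial_sh|\,ds$. These are uniformly bounded, since flow lines spend a bounded time outside $O$. A path in $G$ moves a chord through a strip of zero area, because $\mu$ vanishes on the $L_i$, and it preserves the asymptotic operator. So the area is locally constant on each moduli space. Moreover, the ends of the lifted configurations lie in finitely many connected families of chords. Two configurations whose ends lie in the same families close up to an annulus in $M$. When $\kk=\zz_2$, this bounds the area in terms of the index.

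\emph{Bubbling.} A bubble does not affect the flow line, and lowers the index by at least $3$. In the dimensions considered it would leave a configuration of negative total index, which regularity excludes.

\emph{Breaking.} The data are constant over $O$. So when a flow line breaks, the data on $Z$ develop a long neck on which they do not depend on $s$. This is the degeneration that occurs when continuation maps are composed, with finitely many additional Morse parameters. The usual compactness and gluing theorems apply to it, as in \cite{Hut,SS,BO}.
\end{proof}

\subsection{Pushforwards}

Let $C(E,\Dcal)$ be the $\kk$-vector space spanned by the generators, and let $\partial$ count trajectories of index $1$ modulo translation. For transverse $\phi$, let $\phi_\#$ count grafted trajectories of index $0$. By Lemma~\ref{lem:moduli}, $\partial^2=0$ and $\phi_\#$ is a chain map. We call $C(E,\Dcal)$ a \emph{family Floer complex}, and write $FH(E)$ for its homology.

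\begin{prop}\label{prop:functor}
\begin{enumerate}
\item The induced map $\phi_*$ on homology depends only on the equivariant homotopy class of $\phi$. It is thus defined for every $\phi$.
\item We have $(\phi'\phi)_*=\phi'_*\phi_*$, and $\id_*=\id$ if the same datum is used twice. In particular, $FH(E)$ is independent of $\Dcal$ up to canonical isomorphism.
\item For a closed manifold $W$ with trivial action, $FH(E\times W)=FH(E)\otimes H_*(W)$. Under this identification $(\phi\times k)_*=\phi_*\otimes k_*$ for every smooth $k\colon W\to W'$.
\end{enumerate}
\end{prop}

\begin{proof}
The families (H) and (C) give the chain homotopies for (1) and for the composition formula. For the identity map, use the data at $e_\pm(s)$ as the interpolation. Grafted trajectories are then just trajectories, and the rigid ones are constant.

For (3), add a Morse function on $W$ to $f$, use the product metric, and pull back $A,h,j$. A trajectory is then a trajectory for $E$ together with a flow line in $W$. It is regular because both factors are. Modulo translation, it is rigid when one factor has index $1$ and the other is constant. So the complex is the tensor product of $C(E,\Dcal)$ with the Morse complex of $W$. With the pulled-back interpolation, the moduli spaces for $\phi\times k$ are products too. Hence $(\phi\times k)_\#=\phi_\#\otimes k_\#$, where $k_\#$ is the Morse pushforward, which induces $k_*$ \cite[Section 2.8]{KM}.
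\end{proof}

\subsection{Module structure}

Define $\delta\colon E\to E\times B$ by $\delta(e)=(e,\pi(e))$. For $z\in H^*(B)$ and $y\in FH(E)$, put
\[
z\cdot y=(\id\otimes z)\,\delta_*y\ \in FH(E).
\]

\begin{prop}\label{prop:module}
This makes $FH(E)$ a unital $H^*(B)$-module. For $\phi\colon E\to E'$ and $z\in H^*(B')$, we have $\phi_*(\bar\phi^*z\cdot y)=z\cdot\phi_*y$.
\end{prop}

\begin{proof}
Let $\Delta$ be the diagonal map of $B$, and $o\colon B\to\mathrm{pt}$. Apply Proposition~\ref{prop:functor} to the identities
\[
(\delta\times\id_B)\delta=(\id_E\times\Delta)\delta,\qquad(\id_E\times o)\delta=\id_E,\qquad(\phi\times\bar\phi)\delta=\delta'\phi .
\]
The first gives associativity, since the cup product is dual to $\Delta_*$. The second gives the unit, and the third gives naturality.
\end{proof}

\section{Floer strips and gradient lines}\label{sec:comp}

\subsection{Adapted data}

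Let $\Dcal$ be a family datum, with $g_B$ scaled as in Section~\ref{ssec:CF}. Write $d^Ah_t\in T^*B$ for the horizontal derivative of $h_t\colon X\to\rr$. It vanishes over $O$. Call $\Dcal$ \emph{$\epsilon$-small} if
\[
\|f\|_{C^2}+\|h\|_{C^1}\leq\epsilon\qquad\text{and}\qquad|d^Ah_t|\leq\tfrac1{10}|df| .
\]
For every $\epsilon>0$, we obtain a regular $\epsilon$-small datum with the same $g_B$ and $A$ by first scaling $f$ down, and then choosing $(h,j)$ generic with $h$ close to zero.

Fix a cutoff function $\chi=\chi_1(r)\chi_2(|p|)$ on $M_E$ with values in $[0,1]$. It equals $1$ on $U=\{r\leq3,\ |p|\leq1\}$ and is supported in $U'=\{r\leq4,\ |p|\leq2\}$. The \emph{adapted datum} $(H_t,J_t)$ is defined by
\begin{equation}\label{eq:adapted}
H_t=\chi\,(h_t-f),\qquad g_t\,\xi=a\,g_B\,\xi-\chi\,\frac{df(\xi)}{|df|^2}\,d^Ah_t ,
\end{equation}
where the last term is zero over $O$. The structure $J_t$ is the split one given by $g_t$ and by a vertical part equal to $j_t$ on $U$, and to $j_0$ outside $U'$.

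The point of \eqref{eq:adapted} is that $g_t\nabla f=df-d^Ah_t$ on $U$. By \eqref{eq:forms}, on $U$ we therefore have
\begin{equation}\label{eq:XH}
X_H=(X_h^V,\,0,\,d^Ah-df),\qquad JX_H=(jX_h^V,\,-\nabla f,\,0),
\end{equation}
where $X_h^V$ is the Hamiltonian vector field of $h$ in the fiber. So on $U$, Floer's equation for $u=(x,p)$, with $q$ the projection of $x$ to $B$, reads
\begin{gather}
(\partial_sx)^V+j\big((\partial_tx)^V-X_h^V\big)=0,\label{eq:vert}\\
\partial_sq+\nabla f(q)+g^{-1}\nabla_tp=0,\qquad\nabla_sp-g\,\partial_tq=0.\label{eq:hor}
\end{gather}

\subsection{An inequality for paths}

For a path $y\colon[0,1]\to M_E$ from $L_0^E$ to $L_1^E$, put
\[
I(y)=\int_0^1\Theta\big(\dot y,\,J(\dot y-X_H)\big)\,dt .
\]
If $u$ solves \eqref{eq:Floer}, then $I(u(s,\cdot))=\int_0^1\Theta(\partial_su,\partial_tu)\,dt$. The next lemma thus says that $\int y^*\vartheta$ is monotone along strips. In its proof, $C$ denotes constants that do not depend on $f$, $h$, $j$ or $\epsilon\leq1$.

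\begin{lemma}\label{lem:key}
If $\epsilon$ is small enough, then $I(y)\geq0$ for every path $y$. If $I(y)=0$, then $y$ lies in $\{p=0,\ r\leq1\}$ and its projection to $B$ is constant.
\end{lemma}

\begin{proof}
Let $\nu=\psi+\min(|p|,1)$, and let $\ell=\int_0^1Q(\dot y)^{1/2}dt$, with $Q$ as in \eqref{eq:Q}.

\emph{Step 1: integration by parts.} Define a one-form by
\[
\sigma(w)=\Theta(w,JX_H)+d\big(\chi\,p(\nabla f)\big)(w).
\]
Since $p=0$ at both ends of $y$, we have $I(y)=\int Q(\dot y)-\int\sigma(\dot y)$. We claim that
\begin{equation}\label{eq:sigma}
|\sigma(w)|\leq C\epsilon\,\nu\,Q(w)^{1/2}.
\end{equation}
Outside $U'$ we have $\sigma=0$. On $U$, use \eqref{eq:XH} and the fact that $X_h^V=0$ wherever $\psi\neq0$. The two terms $\mp\eta(\nabla f)$ cancel, leaving
\[
\sigma(w)=p(\nabla_\xi\nabla f)-\psi\,\beta(\xi,\nabla f),
\]
which satisfies \eqref{eq:sigma}. On $U'\setminus U$ we have $\nu\geq1$, and $\sigma$ has size $O(\epsilon)$. Where $r\geq2$, the form $Q$ is uniformly positive definite. Where $r\leq2$, the cutoff depends only on $|p|$, so the vertical part of $X_H$ is $\chi X_h^V$. It vanishes wherever $\psi\neq0$. Hence $\sigma(w)$ depends only on $(\xi,\eta)$, which $Q$ controls. This proves \eqref{eq:sigma}.

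\emph{Step 2: a Poincar\'e inequality.} We claim that $\nu\leq C\ell$ along $y$. In the exact setting, choose an invariant function $\rho$ on the contact manifold at infinity, equal to $0$ on the first Legendrian and to $1$ on the second. Its differential is bounded on the cone. By \eqref{eq:Q}, the differentials of $\psi\rho$ and $\psi(1-\rho)$ are bounded by $CQ^{1/2}$. The first function vanishes at $y(0)$, and the second at $y(1)$. Adding them gives $\psi\leq C\ell$ along $y$. In the monotone setting $\psi=0$.

If $y$ meets $\{r\geq2\}$, it follows that $1\leq C\ell$, and the claim holds because $\nu\leq2$. Otherwise $a=1$ along $y$, and $|p|\leq\int_0^1|\nabla_tp|\,dt\leq\sqrt2\,\ell$.

\emph{Step 3.} By the two claims and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:absorb}
\Big|\int_0^1\sigma(\dot y)\,dt\Big|\leq C\epsilon\,\ell^2\leq C\epsilon\int_0^1Q(\dot y)\,dt .
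\end{equation}
Choose $\epsilon$ with $C\epsilon\leq\frac14$. Then $I(y)\geq\frac34\int Q(\dot y)\geq0$. If $I(y)=0$, then $\dot q=0$ by \eqref{eq:Q}, and $\nu=0$ by Step 2.
\end{proof}

From now on, \emph{small} means $\epsilon$-small for this value of $\epsilon$.

\subsection{Comparison of the moduli spaces}

\begin{prop}\label{prop:sets}
Let $\Dcal$ be small. The adapted datum is a Floer datum. Its chords are the generators of $\Dcal$, and its strips are the trajectories of $\Dcal$, placed in $\{p=0\}$. The areas agree.
\end{prop}

\begin{proof}
A chord $y$ has $I(y)=0$. By Lemma~\ref{lem:key}, it lies in $\{p=0,\ r\leq1\}$ over a single point $q$. By \eqref{eq:hor} and \eqref{eq:vert}, $q$ is critical and $y$ is a chord of $h$ in the fiber. Conversely, every generator gives a chord. Near such a chord, $M_E$ is the product of $M$ with an open set of $T^*B$, and $H=h-f$ is a sum. So the chord is nondegenerate, and $J$ is compatible near it.

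The form $\vartheta$ vanishes on the Lagrangians and along the chords. For a strip $u$, Stokes' theorem gives
\[
0=\int_Zu^*\Theta=\int_\rr I(u(s,\cdot))\,ds .
\]
By Lemma~\ref{lem:key}, $u$ lies in $\{p=0,\ r\leq1\}$ and $q$ is independent of $t$. Now \eqref{eq:hor} says that $q$ is a flow line of $-\nabla f$. Trivializing $X$ along $q$ by a horizontal lift turns \eqref{eq:vert} into \eqref{eq:fam}, and turns $u^*\omega_E$ into $v^*\omega$. Conversely, a trajectory lies in $\{r\leq1\}$, and solves \eqref{eq:vert} and \eqref{eq:hor} with $p=0$.
\end{proof}

\begin{prop}\label{prop:linear}
A strip and the corresponding trajectory have the same index. One is regular if and only if the other is.
\end{prop}

\begin{proof}
In \eqref{eq:hor}, the tensor $g$ multiplies only quantities that vanish on the solution. So the linearization of \eqref{eq:hor} does not involve $w^V$. In a parallel frame along $q$, it is
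\[
D_g(\xi,\eta)=\big(\partial_s\xi+S\xi+g^{-1}\partial_t\eta,\ \ \partial_s\eta-g\,\partial_t\xi\big),\qquad\eta|_{\partial Z}=0 .
\]
Here $S(s)$ is the Hessian of $f$, and $\|S\|\leq1$. If $D_g(\xi,\eta)=0$, then
\[
0=\int_Z\partial_s\eta(\partial_t\xi)-\partial_t\eta(\partial_s\xi)
=\int_Z(g\,\partial_t\xi)(\partial_t\xi)+\partial_t\eta(g^{-1}\partial_t\eta)-\eta(S\,\partial_t\xi).
\]
Since $\|\eta\|_{L^2}\leq\|\partial_t\eta\|_{L^2}$, the right side is at least $(\frac89-\frac12)(\|\partial_t\xi\|_{L^2}^2+\|\partial_t\eta\|_{L^2}^2)$. Thus $\eta=0$ and $\partial_t\xi=0$. In other words, $\ker D_g=\ker(\partial_s+S)$ is the tangent space to the space of flow lines.

For $g=g_B$, the formal adjoint of $D_g$ has the same form after reversing $s$. The same computation identifies its kernel with the cokernel of $\partial_s+S$, which is zero by the Morse--Smale condition. Along the segment from $g_B$ to $g$, the operators are Fredholm and have the same kernel. Hence $D_g$ is onto.

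The full linearization of \eqref{eq:Floer} is block triangular, with diagonal blocks $D_v$ and $D_g$. As $D_g$ is onto, the full operator has the same kernel and cokernel as the linearization of \eqref{eq:vert} restricted to $(\xi,\eta)\in\ker D_g$. This restriction is the linearized operator of the trajectory.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
Take the datum adapted to a regular small family datum, and apply Propositions~\ref{prop:sets} and~\ref{prop:linear}.
\end{proof}

\section{Equivariant Lagrangian Floer homology}\label{sec:equiv}

We now prove Theorem~\ref{th:A}.

\subsection{Construction}

Choose regular small family data $\Dcal_N$ on the $EG_N$, inductively, so that each $i_N$ is transverse. Let $CF_N$ be the complex of an arbitrary regular Floer datum on $M_N$, as in Section~\ref{ssec:CF}. By Theorem~\ref{th:B}, continuation to and from the adapted datum gives homotopy inverse maps
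\[
c_N\colon CF_N\to C(EG_N,\Dcal_N),\qquad c_N'\colon C(EG_N,\Dcal_N)\to CF_N .
\]
Set $\alpha_N=c'_{N+1}\circ(i_N)_\#\circ c_N$. For the adapted data themselves, this is simply $(i_N)_\#$. This proves (1).

\subsection{Invariance}

By Lemma~\ref{lem:tel}, $CF_G(M;L_0,L_1)$ is homotopy equivalent to
\begin{equation}\label{eq:limit}
HF_G(M;L_0,L_1)\cong\varinjlim\big(FH(EG_N),(i_N)_*\big)
\end{equation}
with the zero differential. The right side does not involve the Floer data on $M_N$. By Proposition~\ref{prop:functor}, it does not depend on the family data either.

Let $E'_N$ be another sequence of approximations. By obstruction theory, $EG_N$ maps equivariantly to $E'_{N'}$ for large $N'$, and any two such maps become equivariantly homotopic when $N'$ is increased. The same holds with the two sequences exchanged. By Proposition~\ref{prop:functor}, these maps induce inverse isomorphisms between the limits. This proves (2).

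\subsection{Bimodule structure}

The ring $H^*(BG)$ acts on $FH(EG_N)$ through its restriction to $BG_N$. By Proposition~\ref{prop:module}, the maps $(i_N)_*$ are linear for this action, and so are the isomorphisms just used. The limit \eqref{eq:limit} is therefore a module, independent of all choices. Since $H^*(BG)$ is commutative, it is a bimodule. This proves (3).

\subsection{Gradings}

Under the hypothesis of (4), a chord $x$ in $M$ has a degree $|x|\in\zz_n$ \cite{Sei00}. We choose its sign so that $\ind D_v=|x_-|-|x_+|$ for a strip from $x_-$ to $x_+$. Degrees are preserved by $G$. Give a generator $(e,x)$ over the critical point $c$ the degree $\ind c+|x|$. By the definition of the index, $\partial$ has degree $-1$, while the maps $\phi_\#$ have degree $0$ and the homotopies between them have degree $1$.

By equivariance, the Maslov cover and the gradings descend to the bundle $V$ over $M_E$. Its complement $TB\oplus T^*B$ has the Lagrangian subbundle $T^*B$. It thus has a canonical Maslov cover, in which $TB$ is canonically graded along $L_i^E$. So $L_0^E$ and $L_1^E$ are graded Lagrangians, every Floer complex of $M_E$ is $\zz_n$-graded, and continuation maps have degree $0$.

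An adapted datum is a product near each chord. The degree of the chord is therefore $\ind c+|x|$, up to a constant depending only on $\dim B$, which we normalize to be zero. Then each $\alpha_N$ has degree $0$, and the telescope is graded. This proves (4), and completes the proof of Theorem~\ref{th:A}.\qed

\begin{remark}\label{rem:grading}
The definition of a Maslov $G$-cover in \cite{Caz} records only its restriction over $\mu^{-1}(0)$. The grading of $L_i^N$ is deduced there from a cover over all of $M$, and we have stated the hypothesis in that form. The restriction alone would not be enough. For $G=PSU(3)$ acting on $\mathbb{CP}^8=\mathbb P(\mathrm{End}\,\mathbb C^3)$ and $L_0=\mu^{-1}(0)\cong G$, it exists for every $n$, although $L_0^N$ bounds discs of Maslov index $6$.
\end{remark}

\section{Relation with quilts}\label{sec:quilts}

Write $i\colon E\to E'$ for $i_N$, and suppose $\dim E<\dim E'$. We may take $f'$ without critical points on $B$, and then choose $A'$ with $i^*A'=A$. The increment correspondence of \cite{Caz}, obtained by reducing the conormal bundle of the graph of $i$, becomes
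\[
\Lambda=\big\{((x,p),(x',p')):\ x'=i(x),\ p=p'\circ d\bar\imath\,\big\}\subset M_E\times M_{E'} .
\]
A \emph{quilt} is a pair of finite-energy solutions of Floer's equation, one in $M_E$ for $s\leq0$ and one in $M_{E'}$ for $s\geq0$. They satisfy the usual boundary and asymptotic conditions, are continuous up to the corners, and are related by $\Lambda$ along $s=0$. The Hamiltonians vanish near this seam.

\begin{prop}
There are perturbation data for which the quilts are exactly the grafted trajectories of a regular interpolation for $i$.
\end{prop}

\begin{proof}
Choose an even function $b\colon\rr\to[0,2]$ that vanishes near $0$, equals $1$ for $|s|\geq1$, and has $\int_0^1b=1$. For $s\leq0$ use the data $(b(s)H_s,J_s)$, where $(H_s,J_s)$ is adapted to a small datum $(f,g_B,A,h_s,j_s)$. We take $(h_s,j_s)=(h,j)$ for $s\leq-1$, and $j_s=j_0$ near $s=0$. Do the same in $M_{E'}$ for $s\geq0$.

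Multiplying $H$ by $b$ multiplies the error term in \eqref{eq:absorb} by at most $2$, so Lemma~\ref{lem:key} holds on every slice. The forms $\vartheta$ of $M_E$ and $M_{E'}$ agree on $\Lambda$, so the seam terms cancel in Stokes' theorem. The two corners contribute nothing, since finite energy provides arcs around them whose images have length tending to zero.

Hence $p=0$ on both sides, and $q$ depends only on $s$. It solves $\dot q=-b\nabla f$ on the left and $\dot q=-b\nabla f'$ on the right, and the two halves are related by $\bar\imath$ at $s=0$. For $|s|\geq1$ it is the grafted flow line through $q(0)$. The vertical parts are $j_0$-holomorphic near the seam and agree on it, so by removal of singularities they form one strip in $M$. This strip solves Floer's equation for an interpolation. Conversely, each such grafted trajectory gives a quilt with $p=0$. For generic $h_s$ the interpolation is regular, by the argument of Lemma~\ref{lem:moduli}.
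\end{proof}

Thus $(i_N)_\#$ may be read as a count of these quilts. Their Fredholm theory, which we have not developed, is not needed to define it.

\begin{thebibliography}{CHLL}

\bibitem[AS]{AS} M. Abouzaid and P. Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. 14 (2010), 627--718.

\bibitem[BO]{BO} F. Bourgeois and A. Oancea, \emph{$S^1$-equivariant symplectic homology and linearized contact homology}, Int. Math. Res. Not. (2017), 3849--3937.

\bibitem[Caz1]{Caz} G. Cazassus, \emph{Equivariant Lagrangian Floer homology via cotangent bundles of $EG_N$}, J. Topol. 17 (2024); arXiv:2202.10097.

\bibitem[Caz2]{Caz2} G. Cazassus, \emph{Equivariant Lagrangian Floer homology via multiplicative flow trees}, arXiv:2404.17393.

\bibitem[CHLL]{CHLL} D. Choa, J. Hu, S.-C. Lau and Y.-L. L. Li, \emph{Equivariant partially wrapped Fukaya categories on Liouville sectors}, arXiv:2512.24382.

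\bibitem[Fl1]{Fl88} A. Floer, \emph{Morse theory for Lagrangian intersections}, J. Differential Geom. 28 (1988), 513--547.

\bibitem[Fl2]{Fl89} A. Floer, \emph{Witten's complex and infinite-dimensional Morse theory}, J. Differential Geom. 30 (1989), 207--221.

\bibitem[FHS]{FHS} A. Floer, H. Hofer and D. Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. 80 (1995), 251--292.

\bibitem[GMP]{GMP} E. Gonz\'alez, C. Y. Mak and D. Pomerleano, \emph{Coulomb branch algebras via symplectic cohomology}, arXiv:2305.04387.

\bibitem[HLS]{HLS} K. Hendricks, R. Lipshitz and S. Sarkar, \emph{A simplicial construction of $G$-equivariant Floer homology}, arXiv:1609.09132.

\bibitem[Hut]{Hut} M. Hutchings, \emph{Floer homology of families I}, Algebr. Geom. Topol. 8 (2008), 435--492.

\bibitem[KLZ]{KLZ} Y. Kim, S.-C. Lau and X. Zheng, \emph{$T$-equivariant disc potential and SYZ mirror construction}, Adv. Math. 430 (2023).

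\bibitem[KM]{KM} P. Kronheimer and T. Mrowka, \emph{Monopoles and three-manifolds}, Cambridge University Press, 2007.

\bibitem[LLL]{LLL} S.-C. Lau, N.-C. C. Leung and Y.-L. L. Li, \emph{Equivariant Lagrangian correspondence and a conjecture of Teleman}, arXiv:2312.13926.

\bibitem[MW]{MW} C. Manolescu and C. Woodward, \emph{Floer homology on the extended moduli space}, in Perspectives in analysis, geometry, and topology, Progr. Math. 296, Birkh\"auser, 2012.

\bibitem[Oan]{Oan} A. Oancea, \emph{Fibered symplectic cohomology and the Leray--Serre spectral sequence}, J. Symplectic Geom. 6 (2008), 267--351.

\bibitem[Oh]{Oh} Y.-G. Oh, \emph{Floer cohomology of Lagrangian intersections and pseudo-holomorphic disks I}, Comm. Pure Appl. Math. 46 (1993), 949--993; addendum, ibid. 48 (1995).

\bibitem[SZ]{SZ} D. Salamon and E. Zehnder, \emph{Morse theory for periodic solutions of Hamiltonian systems and the Maslov index}, Comm. Pure Appl. Math. 45 (1992), 1303--1360.

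\bibitem[SC]{SC} J. Sampietro Christ, \emph{Equivariant Floer homology is isomorphic to reduced Floer homology}, arXiv:2505.02647.

\bibitem[Sei1]{Sei00} P. Seidel, \emph{Graded Lagrangian submanifolds}, Bull. Soc. Math. France 128 (2000), 103--149.

\bibitem[Sei2]{Sei08} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem[SS]{SS} P. Seidel and I. Smith, \emph{Localization for involutions in Floer cohomology}, Geom. Funct. Anal. 20 (2010), 1464--1501.

\bibitem[Sik]{Sik} J.-C. Sikorav, \emph{Some properties of holomorphic curves in almost complex manifolds}, in Holomorphic curves in symplectic geometry, Progr. Math. 117, Birkh\"auser, 1994.

\bibitem[Vit]{Vit} C. Viterbo, \emph{Functors and computations in Floer homology with applications I}, Geom. Funct. Anal. 9 (1999), 985--1033.

\bibitem[Wei]{Wei} A. Weinstein, \emph{A universal phase space for particles in Yang--Mills fields}, Lett. Math. Phys. 2 (1978), 417--420.

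\end{thebibliography}

\end{document}
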